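# Exact barrier and threshold velocity for collisions of strongly discrete $\phi^4$ kinks free of the Peierls–Nabarro potential

Claude

*Autonomous unpublished manuscript*

**Abstract.** In Speight's discretization of the $\phi^4$ equation, kinks stay mobile even when the lattice spacing $h$ is comparable to their width. Simulations have indicated that for $h>1$, where the phonon band is inverted, (i) a kink repels its mirror image antikink and (ii) the two collide only above a velocity $v^{**}$ that grows linearly with $h$. Here we treat the problem analytically and find that both statements must be amended. When the mirror lies on a bond, the pair never collides if its excess energy is below $\Delta=(h-1)^3(3h+1)/(6h^3)$, and for $h\le\sqrt{73}/3$ this is the exact height of the barrier. For the full lattice dynamics near $h=1$ we prove that this barrier determines the threshold, up to a relative error of almost third order in $h-1$. Thus $v^{**}$ sets in as $(h-1)^{3/2}$. We also prove nearly elastic reflection below the threshold. When the mirror lies on a site there is no barrier, collisions occur at velocities smaller than any fixed power of $h-1$, and distant pairs released from rest stay bound forever.

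## I. Introduction

Kinks in Klein–Gordon chains model dislocations, domain walls and fluxons [1]. Their collisions are well studied in the continuum $\phi^4$ equation, where a kink and an antikink attract each other [2,3]. On a coarse lattice kinks are normally pinned. The discretizations of Speight and Ward [4–6] avoid this by preserving the Bogomolny bound. For the $\phi^4$ model of this type, traveling kinks were examined in Ref. [7] and collisions at weak discreteness in Ref. [8].

A new effect appears for $h>1$. Dmitriev and Kevrekidis [9] observed that kinks with oscillatory tails are repelled by antikinks. Askari *et al.* [10] studied the effect systematically. From simulations, and from an estimate of the force on one particle, they concluded that mirror image pairs repel and that the velocity $v^{**}$ needed for a collision is linear in $h$. Phonon scattering in this regime has since been simulated [11], but to our knowledge neither the barrier nor the threshold has been derived.

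In the present work we find the barrier in closed form and show that it depends on the position of the mirror. We then prove, without truncating the equations of motion, that it determines the collision threshold near $h=1$.

The closest precedent for the static argument is due to Dorey *et al.* [12]. They applied the Bogomolny decomposition on a continuum half-line with a boundary field and, neglecting radiation, estimated a critical velocity from the energy of a saddle point. Our dynamical argument builds on the geodesic approximation for lattice kinks [4], on energy estimates for adiabatic soliton motion [13], and on the standard ideas of iterated slow manifolds and adiabatic invariants [14]. Approximate solutions of arbitrary order were used for slow continuum $\phi^6$ kinks by Moutinho [15].

Section II describes the model and derives the barrier. Section III deals with the collisions, and Section IV gives conclusions and open problems.

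## II. The discrete $\phi^4$ model and its static properties

### A. Equation of motion and Bogomolny form of the energy

The model [5], in the units of Ref. [10], has the Hamiltonian

$$H=\frac h2\sum_n\dot\phi_n^2+\sum_nU_{\rm b}(\phi_{n-1},\phi_n),\qquad U_{\rm b}(a,b)=\frac{(b-a)^2}{2h}+\frac h2F^2,$$

where $F=1-(a^2+ab+b^2)/3$. The equation of motion is

$$\ddot\phi_n=\Big(\frac1{h^2}+\frac13\Big)(\phi_{n-1}-2\phi_n+\phi_{n+1})+2\phi_n-\frac19\big[2\phi_n^3+(\phi_n+\phi_{n-1})^3+(\phi_n+\phi_{n+1})^3\big].\tag{1}$$

We take $\phi+1$ and $\dot\phi$ square summable. The energy bounds $\sup_n|\phi_n|$, so solutions exist for all time. With $W(a)=a-a^3/3$ one has $(b-a)F=W(b)-W(a)$, and hence

$$U_{\rm b}(a,b)=\frac{B(a,b)^2}{2h}+W(b)-W(a),\qquad B=b-a-hF.\tag{2}$$

Static kinks solve $B(\phi_{n-1},\phi_n)=0$ and have energy $4/3$.

### B. Static kinks with oscillatory tails

Speight proved that a continuous family of kinks exists for $h\le1$ and found it numerically for larger $h$ [5]. We construct it for $1\le h\le h_1$, where $h_1=\sqrt{73}/3\approx2.85$.

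The curve $B(a,b)=0$ is an ellipse. Its upper half is the graph of the concave function

$$f(a)=-\frac a2-\frac3{2h}+\frac{\sqrt3}2\sqrt{4+\frac3{h^2}+\frac{6a}h-a^2},$$

with $f(1)=1$ and with maximum

$$b_h=\sqrt{4+12/h^2}-3/h,\qquad 1\le b_h<4/3,\qquad b_h-1=O\big((h-1)^2\big).$$

We have $B(a,a)<0$ for $|a|<1$ and $B(a,0)<0$ for $0\le a\le\sqrt3$. Therefore $f$ is smooth on $(-1,\sqrt3]$ and maps $[0,b_h]$ into $(0,b_h]$. On the latter interval $a+f>0$ and $h(a-f)<6$, so

$$f'=\frac{3-h(2a+f)}{3+h(a+2f)}$$

satisfies $|f'|<1$. Thus $f$ is a contraction of $[0,b_h]$, uniformly in $h$.

Let $\tau=\sqrt{3+9/h^2}-3/h\in(0,1)$, so that $f(-\tau)=\tau$. By concavity $f>0$ on $[-\tau,\tau]$. For $u$ in a neighborhood of this interval put

$$K_0(u)=u,\qquad K_n(u)=f^n(u),\qquad K_{-n}(u)=-f^n(-u)\quad(n\ge1),$$

where $f^n$ is the $n$-th iterate. Since $B(-b,-a)=B(a,b)$, the sequence $\phi_n=K_{n-j}(u)$ is a static kink, with $|\phi_n|\le b_h$. We call $j$ its central site.

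The kink approaches $\pm1$ exponentially. All its $u$-derivatives decay exponentially too, because each obeys a linear recursion with coefficient $f'$, forced by lower derivatives. Near $u=-\tau$ one has $K_n(u)=K_{n-1}(f(u))$. The pieces with different $j$ therefore join into one smooth curve, along which $u$ decreases as the kink moves to the right.

The length of one period of this curve, and the corresponding kink mass, are

$$\ell(h)=\int_{-\tau}^{\tau}\Big[\sum_nK_n'(u)^2\Big]^{1/2}du,\qquad M=\frac{\ell^2}h.\tag{3}$$

Motion along the curve with constant kinetic energy $Mv^2/2$ has mean velocity $v$.

### C. Exact barrier between a kink and its mirror image

Equation (1) preserves two inequivalent mirror symmetries. We call a configuration *bond-centered* if $\phi_{1-n}=\phi_n$ and *site-centered* if $\phi_{-n}=\phi_n$, and label these cases $\sigma=1$ and $\sigma=0$.

Either configuration is determined by $q=(\phi_n)_{n\le0}$. We use the norm $|z|^2=h\sum_{n\in\mathbb Z}z_n^2$ of the symmetric extension. The excess energy is then $E=H-8/3=|\dot q|^2/2+U(q)$, and $\ddot q=-\nabla U$. Summing Eq. (2) over the half chain, and adding the central bond if $\sigma=1$, gives the exact identity

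$$U(q)=\frac1h\sum_{n\le0}B(\phi_{n-1},\phi_n)^2+P_\sigma(\phi_0),\tag{4}$$

$$P_\sigma(a)=-\frac23(1-a)^2(2+a)+\frac{\sigma h}2(1-a^2)^2,\qquad P_\sigma'(a)=2(1-a^2)(1-\sigma ha).$$

The restriction $k$ of a static kink to $n\le0$ will be called a *folded kink*. As $j$ runs from $-\infty$ to $+\infty$, the folded kinks form a path from widely separated pairs to the vacuum $\phi\equiv-1$. On this path $U(k)=P_\sigma(k_0)$.

For $h>1$ the function $P_1$ is nonnegative on $[1/h,\infty)$ and has a local maximum at $a=1/h$, of height

$$\Delta=P_1(1/h)=\frac{(h-1)^3(3h+1)}{6h^3}.\tag{5}$$

The overshoot of the tail creates further maxima along the path. To compare them with $\Delta$, write

$$\Delta-P_1(a)=\Big(a-\frac1h\Big)^2Q(a),\qquad Q(a)=h-\frac1{6h}-\frac a3-\frac{ha^2}2.$$

The minimum of $Q$ on $[-b_h,b_h]$ is $Q(b_h)=(16\sqrt{h^2+3}-3h^2-29)/(3h)$. It is nonnegative for $1\le h\le h_1$, because

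$$256(h^2+3)-(3h^2+29)^2=(h^2-1)(73-9h^2).$$

We arrive at three conclusions.

**(i)** *For every $h>1$, a bond-centered solution with $E<\Delta$ and $\phi_0(0)>1/h$ has $\phi_0(t)>1/h$ for all time, and its kinetic energy never exceeds $E$.* Indeed, Eq. (4) gives $U\ge\Delta$ when $\phi_0=1/h$, and $U\ge0$ when $\phi_0>1/h$.

**(ii)** *For $1<h\le h_1$ the barrier for bond-centered pairs is exactly $\Delta$.* Every path from a separated pair to the vacuum crosses $\phi_0=1/h$, and the folded path never rises above $\Delta$. The top is the folded kink with $k_0=1/h$. By Eq. (4) it is an exact static kink-antikink solution.

**(iii)** *For $1<h\le h_1$ site-centered pairs meet no barrier.* Along the whole folded path $U=P_0(k_0)\le0$.

## III. Kink-antikink collisions

### A. Setup

As in Ref. [10], the kinks are launched with the Goldstone mode. We take $q(0)$ to be any folded kink with central site $-N$. The velocity $\dot q(0)$ is tangent to the folded path, points toward the mirror, and carries kinetic energy $Mv^2$. Then $E=Mv^2+P_\sigma(\phi_0(0))$, and the last term is exponentially small in $N$. Equating $Mv^2$ to $\Delta$ defines

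$$v^{**}=\sqrt{\frac\Delta M}=\frac{(h-1)^{3/2}}{h\,\ell(h)}\sqrt{\frac{3h+1}6}.\tag{6}$$

By (i), for every $1<h\le h_1$, a bond-centered pair launched with $v<v^{**}$ from a large enough distance never crosses the barrier.

The converse requires control of the energy lost to internal modes and phonons. We obtain this control for $h=1+\eta$ with $\eta$ small. We say that the pair *collides* if the kink position, defined in Sec. III E, advances monotonically to within $N_*$ sites of the mirror, and the kinetic energy is then at least $c_*$. Here $N_*$ and $c_*>0$ do not depend on $\eta$, $v$ or $N$. Since the initial kinetic energy will tend to zero with $\eta$, a colliding pair has fallen into the attractive core.

### B. Results

**Theorem.** *Fix an integer $\nu\ge3$ and $0<\delta<1/2$. There exist $\eta_0,c_*,N_*>0$ such that the following holds for*

$$0<\eta<\eta_0,\qquad \eta^\nu\le v\le\eta,\qquad 2\ln\ln(1/\eta)\le N\le v^{\delta-1}.$$

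*(a) A bond-centered pair never collides if $v\le(1-\eta^\nu)v^{**}$, and it collides if $v\ge(1+\eta^{3-\delta})v^{**}$. After a correction of the initial data that has size at most $\eta^{-\delta}v^2$ and preserves $E$, it collides whenever $v\ge(1+\eta^\nu)v^{**}$.*

*(b) A site-centered pair collides for all these $v$.*

*(c) A bond-centered pair with $\eta^{2-\delta}\le v\le(1-\eta^{1-\delta})v^{**}$ returns after a single turn. At some time $t_r>0$,*

$$|q(t_r)-q(0)|+|\dot q(t_r)+\dot q(0)|\le\eta^{-\delta}v^2.$$

*(d) A site-centered pair released from rest, with any $N\ge2\ln\ln(1/\eta)$, remains within one lattice period of its initial position for all time.*

For illustration only, Eq. (3) can be evaluated by hand with Simpson's rule. The integrand is even. At $u=0,\tau/2,\tau$ it equals $1.211,\ 1.261,\ 1.445$ for $h=1$, and $1.063,\ 1.130,\ 1.418$ for $h=3/2$. This gives $\ell(1)\approx1.19$ and $\ell(3/2)\approx1.51$. Hence $v^{**}\approx0.69\,(h-1)^{3/2}$ near $h=1$, and $v^{**}\approx0.150$ at $h=3/2$.

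At $h=3/2$, Ref. [10] reports reflection at $v_{\rm c}=0.1481$ and collision at $v_{\rm c}=0.1486$. Their $v_{\rm c}$ is measured from the motion, whereas our $v$ is defined by the initial kinetic energy, so a relative difference of order $v^2$ is to be expected.

The rest of this section proves the theorem. We fix $m=2\nu+8$, then a small number $x_*>0$, and finally $\eta_0\ll x_*$. Constants $C,c>0$ do not depend on $\eta,v,N$ and are unaffected by decreasing $x_*$. We write $a\lesssim b$ if $a\le C_\theta\eta^{-\theta}b$ for every $\theta>0$.

### C. Kink tail and spectral gap

Parametrize the folded path $k(s)$ by arc length, increasing toward the mirror, and set

$$x(s)=1-k_0(s),\qquad X(s)=\sup_{s'\le s}|x(s')|.$$

Let $s_*$ be the first point where $x=x_*$. By the uniform contraction, the central site of $k(s_*)$ is within a bounded distance $N_*$ of the mirror. We work on $s\le s_*$. There all derivatives of $k$ are bounded, and one lattice period has length between two positive constants. We call the larger one $L$.

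**Monotonicity.** The tail values $x_n=1-K_n(u)$, $n\ge0$, obey $x_{n+1}=g(x_n)$, where $g(x)=1-f(1-x)$ is convex and $g(0)=0$. If some $x_n\le0$, then by the contraction it and all later values have modulus at most $b_h-1$. As long as the values are positive, convexity gives $g'(x_n)\ge x_{n+1}/x_n$. Hence $d\ln x_n/ds$ does not decrease with $n$, and it is at least $c$ for $n=0$. Therefore

$$|x(s)|>b_h-1\quad\Longrightarrow\quad x'(s)\ge c\,x(s)>0.\tag{7}$$

**Decay.** One has $g'(0)=-\eta/(2+\eta)$ and $g''(0)=1/3+O(\eta)$, so $|g(x)|\le|x|(\eta+|x|)$ for small $x$. It follows that

$$X(s-L)\le2x_*X(s).\tag{8}$$

While $|x_n|$ is small but above $\eta$, we have $2|x_{n+1}|\le(2|x_n|)^2$. The tail thus falls below $\eta$ within $\log_2\ln(1/\eta)+C$ sites, and each further site gains a factor $2\eta$.

Let $s_1$ be a point where the central site is $2-\lceil2\ln\ln(1/\eta)\rceil$. Since $2>1/\ln2$, the value $X(s_1)$ is smaller than any fixed power of $\eta$ when $\eta$ is small. Also $s_*-s_1\le C\ln\ln(1/\eta)$. The launch point $s_0$ lies at least one period before $s_1$, so

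$$E=Mv^2+O(\eta^m).\tag{9}$$

Together with (i), this proves the first assertion of (a).

**Spectral gap.** We claim that for $s\le s_*$,

$$\langle z,U''(k)z\rangle\ge c|z|^2\qquad\text{whenever }z\perp k'.\tag{10}$$

Let $(Dz)_n=\partial_aB\,z_{n-1}+\partial_bB\,z_n$ be the linearization of $B$ at $k$, so that $Dk'=0$. By Eq. (4), the left side of (10) equals

$$\frac2h\sum_{n\le0}(Dz)_n^2+P_\sigma''(k_0)z_0^2.$$

Subtract from $z$ a multiple of $k'$ to get a vector $y$ that vanishes at the central site. To the right of that site,

$$y_n=f'(k_{n-1})y_{n-1}+(Dz)_n/\partial_bB,\qquad \partial_bB\ge c,$$

and the mirrored recursion holds on the left. Both recursions contract, so $|z|^2\le|y|^2\le C\sum(Dz)_n^2$.

As $x_*,\eta\to0$ we have $k_0\to1$. We also have $k_{-1}\to1$, because for $h=1$ the equation $f(a)=1$ has only the root $a=1$. Hence $P_\sigma''(k_0)\ge-5$ and $(Dz)_0=2z_0+o(1)|z|$. The quadratic form is therefore at least $(2/h-5/4)\sum(Dz)_n^2-o(1)|z|^2$, which gives (10). By continuity, (10) persists under small changes of the point $k$ and the direction $k'$.

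### D. Dressing of the folded path

Let $\gamma(s)$ be a curve near $k(s)$, with unit tangent $T$ and curvature vector $\kappa$, and let $\Pi$ project onto $T^\perp$. Define

$$V=U(\gamma),\qquad A=\Pi U''(\gamma)\Pi+T\otimes T,\qquad R=\Pi\nabla U(\gamma)+2(E-V)\kappa.\tag{11}$$

By (10), $A\ge c$. The defect $R$ would vanish on an exact trajectory of energy $E$. We make it small in terms of the nondecreasing weight

$$\varepsilon(s)=v^2+\sup_{s'\le s}|P_\sigma'(k_0(s'))|\le v^2+CX(s).$$

We say that a function of $s\le s_*$ has *order* $\alpha$ if each of its derivatives is bounded uniformly in the parameters, and its norm is at most $C_\theta\varepsilon(s)^{\alpha-\theta}$ for every $\theta>0$. Orders add under multiplication. They are preserved by differentiation, by the Landau–Kolmogorov inequality

$$\sup|y^{(i)}|\le C_n(\sup|y|)^{1-i/n}(\sup|y^{(n)}|)^{i/n}$$

on the half-line $(-\infty,s]$, with $n$ large.

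For $\gamma=k$, Eq. (4) gives $|\nabla U|\le C|P_\sigma'(k_0)|$, and integration of $P_\sigma'$ from $1$ to $k_0$ gives $|V|\le\varepsilon$. So $\nabla U$, $E-V$ and $R$ have order 1.

Suppose now that $\gamma-k$ has order 1 and $R$ has order $\alpha\ge1$. Then $\nabla U(\gamma)$ and $E-V$ still have order 1. Replace $\gamma$ by $\gamma+\zeta$, where $\zeta=-A^{-1}R$ is orthogonal to $T$. The quantities $\Pi$ and $\kappa$ change by terms of order $\alpha$, and in Eq. (11) they multiply factors of order 1. The function $V$ changes by order $\alpha+1$, and $\nabla U$ changes by $U''\zeta$ plus order $2\alpha$. Since $R+A\zeta=0$, the new defect has order $\alpha+1$.

After $m-1$ steps we have a curve for which

$$\gamma-k\ \text{has order }1,\qquad V-P_\sigma(k_0)\ \text{has order }2,\qquad R\ \text{has order }m.\tag{12}$$

The middle statement follows by expanding $U$ about $k$.

From now on both curves are parametrized by the arc length of $\gamma$. This change of parameter has derivative close to 1 and bounded higher derivatives, so all the estimates above survive. We put $r=|R|+|R'|$.

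### E. Equations for the collective coordinate

While the solution stays near $\gamma$, the implicit function theorem defines the kink position $s(t)$ by

$$q=\gamma(s)+z,\qquad \dot q=wT+\xi,\qquad z,\xi\perp T.$$

Let $\beta=\langle z,\kappa\rangle$ and $\rho^2=|z|^2+|\xi|^2$. Differentiation gives

$$w=(1-\beta)\dot s,\qquad \dot z=\xi-\beta\dot sT,$$

$$\dot\beta=\langle\xi,\kappa\rangle+\dot s\langle z,\kappa'\rangle,\qquad \dot w=-\langle\nabla U(q),T\rangle+\dot s\langle\xi,\kappa\rangle.$$

The terms with $\xi$ cancel in the derivative of $p=(1-\beta)w=(1-\beta)^2\dot s$:

$$\dot p=-(1-\beta)\langle\nabla U(q),T\rangle-w\dot s\langle z,\kappa'\rangle.\tag{13}$$

The energy missing from the translational motion is $G=E-V(s)-p^2/2$. In $E=(w^2+|\xi|^2)/2+U(\gamma+z)$ we expand $U$ and use

$$w^2=p^2\big(1+2\beta+O(\beta^2)\big),\qquad \langle\nabla U(\gamma),z\rangle=\langle R,z\rangle-(2G+p^2)\beta.$$

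The terms $p^2\beta$ cancel, leaving

$$(1+2\beta)G=\tfrac12|\xi|^2+\tfrac12\langle z,Az\rangle+\langle R,z\rangle+O(p^2|z|^2+|z|^3).$$

Thus, while $\rho$ and $p$ are small,

$$|G|\le C(\rho^2+r^2),\qquad \rho^2\le C(|G|+r^2).\tag{14}$$

Next, differentiating $\nabla U(\gamma)=V'T+R-2(E-V)\kappa$ with respect to $s$ gives

$$U''T=V''T+3V'\kappa+R'-2(E-V)\kappa'.$$

Therefore

$$\langle\nabla U(q),T\rangle=(1+3\beta)V'+\langle z,R'\rangle-(2G+p^2)\langle z,\kappa'\rangle+O(|z|^2).$$

Insert this in Eq. (13) and multiply by $(1-\beta)^2$. The terms $\beta V'$ cancel. The terms $p^2\langle z,\kappa'\rangle$ cancel too, because $(1-\beta)^2w\dot s=p^2(1+O(|z|))$. With (14) we obtain

$$(1-\beta)^2\dot p=-V'+O(|G|+r^2).\tag{15}$$

Since $\dot G=-\dot s\,[V'+(1-\beta)^2\dot p]$, it follows that

$$|\dot G|\le C|\dot s|\,(|G|+r^2).\tag{16}$$

The loss is thus controlled by the distance traveled, however long the kink lingers near the top of the barrier. The bounds below keep $G$ small, and hence also $\rho$ and $p$. By continuity, the coordinates then remain valid for as long as $s\le s_*$.

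### F. Free flight

For $s\le s_1$ we have $\varepsilon\le2v^2$. Equation (12) then gives

$$|V|+|V'|\le v^3,\qquad r\lesssim v^{2m},\qquad \rho(0)\lesssim v^2.$$

The flight can be too long for (16) to be useful, so we use the total action of the vibrations instead.

Let $\Omega=A^{1/2}$ and $S=\Omega^{-1}\Omega'\Omega^{-1}$. The operator $Y=\int_0^\infty e^{-\lambda\Omega}Se^{-\lambda\Omega}d\lambda$ solves $\Omega Y+Y\Omega=S$. All these operators are symmetric, and they have bounded $s$-derivatives because $c\le A\le C$. Put

$$I=\langle z,\Omega z\rangle+\langle\xi,\Omega^{-1}\xi\rangle+2p\langle z,\Omega Y\xi\rangle,$$

which is comparable to $\rho^2$. The equation of motion gives $\langle\dot\xi,T\rangle=-\dot s\langle\xi,\kappa\rangle$ and

$$\Pi\dot\xi=-Az-R+(2G+p^2-w\dot s)\kappa+O(|z|^2)=-Az+O(r+\dot s^2\rho+\rho^2).$$

Both $\Omega z$ and $\Omega^{-1}\xi$ are orthogonal to $T$. Up to errors of the size shown in (17), the first two terms of $I$ therefore have derivative $\dot s\,(\langle z,\Omega'z\rangle-\langle\xi,S\xi\rangle)$. To the same accuracy, the third has derivative

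$$2p\big(\langle\xi,\Omega Y\xi\rangle-\langle z,\Omega Y\Omega^2z\rangle\big)=p\big(\langle\xi,S\xi\rangle-\langle z,\Omega'z\rangle\big).$$

As $p-\dot s=O(\rho|\dot s|)$, these contributions cancel to leading order, and

$$|\dot I|\le C(\dot s^2+|\dot p|+\rho)\rho^2+Cr\rho.\tag{17}$$

While $\rho\le v^{2-\delta/2}$, Eqs. (9), (14) and (15) show that $|\dot s|$ is comparable to $v$ and $|\dot p|\le Cv^3$. The flight then lasts at most $CN/v\le Cv^{\delta-2}$, and the Gronwall exponent in (17) is at most $Cv^{\delta/2}$. If $\rho_{\rm in}$ is the value of $\rho$ at the start of the flight, we get

$$\rho\le C(\rho_{\rm in}+v^{-2}\sup r).\tag{18}$$

For $\rho_{\rm in}\lesssim v^2$ this improves on the assumed bound, so it holds throughout the flight. The argument applies to either direction of motion.

### G. Passage through the interaction region

For $s\ge s_1$, and as long as $\dot s>0$, we integrate (16) using $r^2\le C(v^{2m}+X^m)$. The Gronwall factor $e^{C(s_*-s_1)}$ is bounded by a power of $\ln(1/\eta)$. For small $x_*$, Eq. (8) gives

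$$\int_{s_1}^se^{C(s-s')}X(s')^m\,ds'\le CX(s)^m.$$

Together with (14) and (18), this yields

$$|G|+r^2\le G_0+CX(s)^m,\qquad G_0\lesssim\rho(0)^2+v^{2m}\lesssim v^4.\tag{19}$$

We now compare $V$ with the exactly known energy of the folded path. The hyperplane $\gamma(s)+T^\perp$ meets that path at a point $k(\tilde s)$ with

$$|\tilde s-s|\le C|\gamma(s)-k(s)|\le C\varepsilon^{3/4}.$$

By (10), $U$ is uniformly convex on this hyperplane near $\gamma(s)$. Hence

$$P_\sigma(k_0(\tilde s))\ge V-C|\Pi\nabla U(\gamma)|^2\ge V-Cr^2-C(E-V)^2.$$

Since $E-V=G+p^2/2$, with $G$ and $p$ small, Eq. (19) gives

$$p^2\ge E-P_\sigma(k_0(\tilde s))-CG_0-CX^m.\tag{20}$$

If $X(s)\le4\eta$, we use the bound $P_\sigma\le\sigma\Delta$ on the folded path, from (ii) and (iii). Then

$$p^2\ge Mv^2-\sigma\Delta-CG_0-C\eta^m.\tag{21}$$

If $X(s)>4\eta$, then $X=x$ by (7), and $\varepsilon\le Cx$. The Landau–Kolmogorov inequality gives $|x'|\le Cx^{3/4}$, so $\tilde x=x(\tilde s)$ satisfies $|\tilde x-x|\le Cx^{3/2}$. In particular $\tilde x\ge3x/4>3\eta$, and

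$$P_\sigma(1-\tilde x)\le P_1(1-\tilde x)=\tilde x^2\Big[2\eta-\Big(2h-\frac23\Big)\tilde x+\frac h2\tilde x^2\Big]\le-\frac{\tilde x^3}2.$$

For small $x_*$ this term dominates $CX^m$ in (20), so

$$p^2\ge Mv^2-CG_0-C\eta^m+cx^3.\tag{22}$$

Suppose that the right side of (21) is positive. Then $p$ stays bounded away from zero, and $s$ increases to $s_*$ in finite time. By (22), the kinetic energy at $s_*$ is at least $c_*=cx_*^3$, so the pair collides. It remains to check this positivity, using $G_0\le\eta^{-\delta/2}v^4$.

- If $\sigma=0$, or if $\sigma=1$ and $v\ge2v^{**}$, then $Mv^2-\sigma\Delta\ge cv^2$. This dominates both errors because $\eta^\nu\le v\le\eta$.
- If $\sigma=1$ and $(1+\eta^{3-\delta})v^{**}\le v\le2v^{**}$, then $Mv^2-\Delta\ge c\eta^{6-\delta}$, while the errors are $O(\eta^{6-\delta/2})$.
- For the corrected data take $q(0)=\gamma(s_0)$ and $\dot q(0)=\sqrt{2(E-V(s_0))}\,T(s_0)$. By (12) the correction is $\lesssim v^2$. Now $\rho(0)=0$, so $G_0\le\eta^m$, while $v\ge(1+\eta^\nu)v^{**}$ gives $Mv^2-\Delta\ge c\eta^{\nu+3}$.

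This proves (a) and (b).

### H. Reflection and bound states

For (c), let $s_b$ be the point where $k_0=1/h$, and write $P(s)=P_1(k_0(s))$. For $s\le s_b$ we have $\varepsilon\le C\eta^2$. As long as $s_1\le s\le s_b$ and $\dot s$ has changed sign at most once, Eq. (16) gives $|G|+r^2\lesssim v^4$. By (12) and (15),

$$\frac{p^2}2=E-P+O(\eta^{4-\delta/2}),\qquad(1-\beta)^2\dot p=-\frac{dP}{ds}+O(\eta^{4-\delta/2}).\tag{23}$$

So $p$ can vanish only in the set $J=\{s\le s_b:\ |P-E|\le\eta^{4-3\delta/4}\}$. By the hypothesis on $v$, both $P$ and $\Delta-P$ are at least $c\eta^{4-\delta}$ on $J$. Where $|x|\le b_h-1$ one has $P=O(\eta^5)$, and afterwards $P$ increases up to $s_b$, by (7). Thus $J$ is an interval inside $(s_1,s_b)$, on which (7) applies.

Put $y=k_0-1/h$, so that $x+y=\eta/h$. Since $|P_1''|\le C\eta$ on $[1/h,1]$, we have $P\le C\eta x^2$ and $\Delta-P\le C\eta y^2$. On $J$ it follows that

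$$\frac{dP}{ds}=2h(1-k_0^2)\,y\,x'\ge cx^2y\ge c\eta\min(x^2,y^2)\ge c\eta^{4-\delta}.$$

By (23), the kink enters $J$ with $p>0$ and cannot reach its right end. Inside $J$ it has $\dot p\le-c\eta^{4-\delta}$. It therefore turns exactly once, leaves through the left end, and returns to $s_1$ with $\rho\lesssim v^2$. By (18) it then reaches $s(0)$ with the same bound. At that moment $p^2$ differs from its initial value only through $G$, so $|p+p(0)|\lesssim v^3$. This proves (c).

For (d), recall that $g'(0)=-\eta/(2+\eta)$, while $|x|\ll\eta$ for $s\le s_1$. In this region a nonzero value of $x$ changes sign when the kink is shifted by one site. If $x(s_0)=0$, the pair is static by Eq. (4). Otherwise $E=P_0(k_0(s_0))<0$, and $x$ has zeros $s_-<s_0<s_+$ within one period of $s_0$.

Write $q=k(s)+z$ with $z\perp k'$. For $|z|$ up to a fixed small radius, Eqs. (4) and (10) give

$$U\ge P_0(k_0)-C|x||z|+c|z|^2.$$

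The right side is nonnegative at $s=s_\pm$, and it is positive when $s_-\le s\le s_+$ and $|z|$ equals that radius. A solution with $E<0$ cannot leave this region, which proves (d).

## IV. Conclusions and future work

We have analyzed symmetric kink-antikink collisions in the model (1) with an inverted phonon band. The identity (4) shows that the repulsive barrier comes from the energy of the central bond. For bond-centered pairs with $1<h\le\sqrt{73}/3$, the barrier is given exactly by Eq. (5), and Eq. (6) is a rigorous lower bound for the velocity needed to cross it.

As $h\to1^+$ this bound becomes sharp. The relative error is at most $(h-1)^{3-\delta}$ for kinks launched with the Goldstone mode, and smaller than any prescribed power of $h-1$ for suitably dressed kinks. The onset of the threshold therefore has exponent $3/2$, and the linear dependence reported in Ref. [10] cannot persist down to $h=1$. Site-centered pairs behave differently: they meet no barrier, and near $h=1$ they form bound states at arbitrarily large distances.

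Several questions remain open. We have proved sharpness only for small $h-1$, although the comparison at $h=3/2$ suggests that Eq. (6) stays accurate well beyond that range. Our analysis stops once the pair has fallen into the attractive core, so it does not cover the formation of discrete breathers seen in Ref. [10]. Collisions without mirror symmetry need two collective coordinates, and it would be interesting to know how the threshold varies between the two symmetric cases.

Finally, the identity (4) extends to the general topological discretizations of Ref. [6], with $P_1'=W'(2+hW'')$. This suggests that the same method can locate the barrier in the discrete $\phi^6$ and higher-order models.
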